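# Multi-bump traveling waves for the FPU chain: a topological approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the FPU chain with a repulsive (negative) quadratic term carries solitary traveling waves with any prescribed number of bumps. For the $\alpha$-model this holds at every wave speed. For the $\beta$-model it holds for all speeds above an explicit threshold, and the signs of the bumps can be prescribed as well. The distances between the bumps can be chosen independently and arbitrarily large. The proof combines degree theory with a nodal domain argument. It needs no computer assistance and no nondegeneracy hypothesis.

## 1. Introduction

The subject of this paper is the infinite chain
$$\ddot q_j=\phi'(q_{j+1}-q_j)-\phi'(q_j-q_{j-1}),\qquad j\in\mathbb Z,\tag{1.1}$$
with the FPU potential $\phi(v)=\frac12\phi_2v^2+\frac1{m+1}\phi_{m+1}v^{m+1}$, $m\ge2$. The cases $m=2$ and $m=3$ are the $\alpha$-model and the $\beta$-model. A traveling wave $q_j(t)=u(j-t/\tau)$ solves (1.1) if and only if
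$$u''=\mathcal Df(\mathcal Du),\qquad f=\tau^2\phi',\qquad(\mathcal Du)(x)=u(x+\tfrac12)-u(x-\tfrac12).\tag{1.2}$$
We look for solitary waves, meaning that $u$ has limits at $\pm\infty$.

Solitary waves were first obtained by constrained minimization [1], and then, at prescribed speed, by the mountain pass theorem [2]; see [3] for a survey. Small waves near the speed of sound were constructed in [4,5]. These results do not produce waves with a prescribed number of bumps.

The closest earlier work is by Arioli and Koch [6]. With the aid of a computer, they proved the existence of 22 solitary waves for $m=2,3$, each for $\mu=\tau^2\phi_2$ in some neighborhood of a particular value in $(-1,1)$. These waves have up to six bumps. Waves with several bumps were found only for $\mu<0$, which is the case considered here.

For Hamiltonian ordinary differential equations, multi-bump orbits near a transverse homoclinic orbit to a saddle-focus go back to Devaney [7]. Buffoni and Séré [8] replaced transversality by a global condition. For advance-delay equations, Lin's method [9] reduces the search for multi-bump solutions near a given homoclinic solution to a finite-dimensional problem. The difficulty with (1.2) is to obtain a first solution about which enough is known.

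As in [6], we normalize the nonlinearity and take
$$f(v)=\mu v+v^m.\tag{1.3}$$
For $\mu<0$, let $s>0$ be the point where $f$ takes its minimum on $[0,\infty)$, and put $d=-f(s)>0$. A *bump* of a function $v$ is a component of $\{v>s\}$ or, if $f$ is odd, of $\{|v|>s\}$. We call $v$ a *one-bump function* if it is even, tends to zero at infinity, and there is $b>0$ such that
$$v''(0)<0,\qquad v'<0\ \text{ on }(0,b],\qquad v(b)=s,\qquad -d<v<s\ \text{ on }(b,\infty).$$
Let $\lambda=\gamma+i\omega$ be the root of $\lambda^2=4\mu\sinh^2(\lambda/2)$ in the open first quadrant that has the smallest real part.

**Theorem 1.1.** *Let $f$ be given by (1.3), with $m\ge2$ and $\mu<0$. If $m$ is odd, assume that $\mu\ge-m/(m-1)$. Then there is a nonempty $C^2$-compact set $\mathcal S$ of one-bump functions, each of the form $\mathcal Du$ with $u$ a solution of (1.2), and a constant $C$, such that for every $\varepsilon>0$ there exists $n_0$ with the following property.*

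*Let $N\ge1$, let $n_1,\dots,n_{N-1}\ge n_0$ be integers, and let $\sigma_1,\dots,\sigma_N$ be signs, all equal to $+1$ unless $f$ is odd. Then (1.2) has a real analytic solution $u$ such that $v=\mathcal Du$ satisfies*
$$\Bigl\|v-\sum_{j=1}^N\sigma_j\bar v_j(\cdot-x_j)\Bigr\|_{C^2}<\varepsilon,\qquad\Bigl|x_{j+1}-x_j-\frac{\pi n_j}{\omega}\Bigr|\le C,\tag{1.4}$$
*for some $\bar v_j\in\mathcal S$ and $x_j\in\mathbb R$. The function $v$ has exactly $N$ bumps, with signs $\sigma_j$, and each contains exactly one critical point. The limits $u(\pm\infty)$ exist, and*
$$v(x)=\operatorname{Re}\bigl(c_\pm e^{-\lambda|x|}\bigr)+o\bigl(e^{-\gamma|x|}\bigr)\quad(x\to\pm\infty),\qquad c_\pm\ne0.\tag{1.5}$$
*If $n_{N-j}=n_j$ and $\sigma_{N+1-j}=\sigma\sigma_j$ for all $j$, with a fixed sign $\sigma$, then $u$ can be chosen so that $u(-x)=-\sigma u(x)$.*

So the $\alpha$-model is covered for all $\mu<0$, and the $\beta$-model for $-\frac32\le\mu<0$. We prove a more general statement.

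**Theorem 1.2.** *The conclusions of Theorem 1.1 hold for every polynomial $f$ of degree at least $2$ that satisfies*
$$f(0)=0,\qquad\mu:=f'(0)<0,\qquad f''\ge0\ \text{ on }[0,\infty),\qquad f'\le0\ \text{ on }[-d,0].\tag{1.6}$$

For (1.3) with $m$ even, (1.6) is obvious. If $f$ is odd, the last condition says that $d\le s$. For (1.3) we have $d=\frac{m-1}m|\mu|s$. Thus Theorem 1.2 implies Theorem 1.1, and we assume (1.6) from now on.

The proof rests on the fact that the equation for $v$ obeys a maximum principle wherever $f'(v)\le0$. It behaves there like an elliptic equation on a cylinder, around which the real line is wound as a helix. The maximum principle preserves the one-bump shape along a homotopy, and this yields a set $\mathcal S$ of solutions with index $-1$. The planarity of the cylinder forces these solutions to have the slowest possible tails. The tails oscillate, so the force between two distant bumps changes sign as their distance varies. This is the mechanism of [7,8], and we exploit it by a degree argument.

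### 1.1. Comparison with numerical observations

The computations in [6] suggested that multi-bump waves exist throughout $-1<\mu<0$, with arbitrarily many bumps. Theorem 1.1 proves this, on a range that extends beyond the restriction $|\mu|<1$ of [6]. The computations also suggested that no solution has bumps on both sides of a unit interval on which it is very small. For $\mu<0$ this is false: the gaps in (1.4) can be arbitrarily long.

We do not know whether Theorem 1.1 holds for odd $m$ and $\mu<-m/(m-1)$. What is missing is a proof that one-bump solutions stay above $-s$ in that range. Our method also gives no numerical enclosures, and it does not identify the tightly packed solutions of [6].

## 2. The operator $A^2$ and its resolvent

Let $(Av)(x)=\int_{-1/2}^{1/2}v(x+t)\,dt$. Then $(Av)'=\mathcal Dv$, and $A^2$ is convolution with $\Lambda(x)=\max(1-|x|,0)$. Following [6], we solve
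$$v=A^2f(v).\tag{2.1}$$
If $v$ is a solution, define $u$ by $u'=Af(v)$ and $u(0)=0$. Then $\mathcal Du=v$, and $u$ solves (1.2). If $v$ decays exponentially, then $u$ has limits at $\pm\infty$.

A bounded solution of (2.1) satisfies $v''=\mathcal D^2f(v)$, so all its derivatives are bounded. It is real analytic, because $t\mapsto(v(j+t))_{j\in\mathbb Z}$ solves a polynomial differential equation in $\ell^\infty$.

We will use two identities. Since $A$ is a self-adjoint contraction on $L^2$,
$$\|v\|_2^2\le\|Aw\|_2^2=\int vw\qquad\text{if }v=A^2w,\ w\in L^2.\tag{2.2}$$
Next, let $v=k*h$, where $k$ is even and Lipschitz, $h$ is continuous, and $k,k',h$ decay exponentially. Given a $C^1$ function $P$ with $P(0)=0$, define
$$H(y)=P(v(y))+\iint_{x<y<x'}k'(x'-x)\,h(x)h(x')\,dx\,dx'.\tag{2.3}$$
Since $k'$ is odd, differentiation gives
$$H'=\bigl(P'(v)-h\bigr)v',\qquad H(\pm\infty)=0.\tag{2.4}$$
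This is a spatial Hamiltonian identity of the kind studied in [10].

Write $\hat h(z)=\int e^{zx}h(x)\,dx$, so that $\hat\Lambda(z)=4z^{-2}\sinh^2(z/2)$.

**Proposition 2.1.** *The zeros of $1-\mu\hat\Lambda$ are simple. They are the numbers $\pm\lambda_n$ and $\pm\bar\lambda_n$, $n\ge1$, where $\lambda_n=\gamma_n+i\omega_n$ and*
$$0<\gamma_1<\gamma_2<\dots\to\infty,\qquad(2n-1)\pi<\omega_n<2n\pi.$$
*Furthermore, $\gamma=\gamma_1$ is a decreasing function of $|\mu|$.*

**Proof.** There are no zeros on the two axes, since $\hat\Lambda\ge0$ there. By symmetry it suffices to consider $z=2\xi$, where $\xi=x+iy$ with $x,y>0$. The equation reads $\xi=\pm i|\mu|^{1/2}\sinh\xi$, which is equivalent to
$$x\tanh x=-y\tan y,\qquad|\mu|=R(x,y):=\frac{x^2}{\cosh^2x}+\frac{y^2}{\sinh^2x}.$$
The first equation defines decreasing curves $y=y_n(x)$ with values in $((n-\frac12)\pi,n\pi)$, for $n\ge1$.

The function $R$ increases with $y$. The sign of $\partial_xR$ is that of $x\tanh^3x\,(1-x\tanh x)-y^2\le\frac14-y^2$, which is negative on these curves. So $R(x,y_n(x))$ decreases strictly from $\infty$ to $0$. Each curve therefore carries exactly one zero. Its real part increases to infinity with $n$ and decreases with $|\mu|$.

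At a multiple zero we would also have $1=\pm i|\mu|^{1/2}\cosh\xi$. This gives $\xi^2=1+|\mu|$, so $\xi$ would be real. ∎

For $0\le p\le1$ define the even kernel $K_p$ by $\hat K_p=\hat\Lambda/(1-p\mu\hat\Lambda)$, and let $K=K_1$. Then $K_0=\Lambda$, and $v=K_p*h$ is the unique $L^2$ solution of $v=A^2(p\mu v+h)$.

In vertical strips we have $\hat\Lambda(z)=O(|z|^{-2})$ at infinity, so the contour in the inversion formula can be shifted. For every $r>0$ different from all $\gamma_n$ we obtain
$$K(x)=\sum_{\gamma_n<r}\operatorname{Re}\bigl(\kappa_ne^{-\lambda_nx}\bigr)+O(e^{-rx}),\qquad\kappa_n\ne0.\tag{2.5}$$
This holds trivially for $x<0$ as well. Hence, if $e^{r|x|}h$ is integrable, then
$$(K*h)(x)=\sum_{\gamma_n<r}\operatorname{Re}\bigl(\kappa_n\hat h(\lambda_n)e^{-\lambda_nx}\bigr)+O(e^{-rx}).\tag{2.6}$$
From $K'=\Lambda'+\mu\Lambda'*K$ we see that $K$ is Lipschitz and that, for $x>0$,
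$$K'(x)=\operatorname{Re}\bigl(\kappa e^{-\lambda x}\bigr)+O(e^{-rx}),\qquad\kappa=-\lambda\kappa_1,\quad\gamma<r<\gamma_2.\tag{2.7}$$

Fix $\delta$ with $\frac23\gamma<\delta<\gamma$. Let $\mathcal B$ be the separable Banach space of $C^2$ functions for which $e^{\delta|x|}(|v|+|v'|+|v''|)$ tends to zero at infinity, normed by the supremum of this expression. Its even and odd subspaces are $\mathcal B^0$ and $\mathcal B^1$. For continuous $h$, put $\|h\|_*=\sup e^{3\delta|x|/2}|h(x)|$.

**Proposition 2.2.** *The map $(p,h)\mapsto K_p*h$ is continuous into $\mathcal B$, and $\|K_p*h\|\le C\|h\|_*$. Sets on which $\|h\|_*+\|h'\|_*$ is bounded have relatively compact images.*

**Proof.** Let $\delta<r<\gamma$. By Proposition 2.1, no $\hat K_p$ has a pole in the strip $|\operatorname{Re}z|\le r$. So $e^{r|x|}K_p$ is bounded and depends continuously on $p$ in the sup-norm. Thus $v=K_p*h$ satisfies $|v|\le C\|h\|_*e^{-r|x|}$. The equation $v=A^2(p\mu v+h)$ gives the same bound for $v'$ and $v''$, and a similar one for $v'''$ if $\|h'\|_*$ is finite. Now apply the Arzelà–Ascoli theorem. ∎

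## 3. The fixed point equation for one bump

Define $f_0(v)=f(v)+d$ for $v\ge s$ and $f_0(v)=0$ for $v\le s$. For $0\le p\le1$ let $f_p=pf+(1-p)f_0$. This function is $C^1$, convex on $[0,\infty)$, and strictly increasing on $[s,\infty)$. On $[-d,s]$ it equals $pf$, and $f$ is strictly decreasing there. In particular,
$$f_p\ge f_p(s)=-pd\ \text{ on }[-d,\infty),\qquad vf_p(v)\le0\ \text{ on }[-d,s].\tag{3.1}$$
Put $g_p(v)=f_p(v)-p\mu v$ and $g=g_1$. On bounded sets, $|g_p(v)|\le Cv^2$ and $|g_p'(v)|\le C|v|$. The equation $v=A^2f_p(v)$ is equivalent to
$$v=G_p(v):=K_p*g_p(v).\tag{3.2}$$
By Proposition 2.2, the map $(p,v)\mapsto G_p(v)$ is completely continuous on $[0,1]\times\mathcal B^0$.

Let $\mathcal U\subset\mathcal B^0$ be the open set of one-bump functions. Let $\mathcal C\subset\mathcal B^0$ be the closed cone of functions that are nonnegative and nonincreasing on $[0,\infty)$.

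**Proposition 3.1.** *Let $v\in\mathcal B^0$ be a nonzero solution of (3.2). Assume that $v\ge-d$ and that $\max(v,s)$ is nonincreasing on $[0,\infty)$. Then $v\in\mathcal U$, and $w=f_p(v)$ takes its maximum at $0$.*

**Proof.** We have $v=\Lambda*w\ge-pd$. If $v(x)=-d$, then $w(x)=-d$ and hence $v(x)=s$, which is absurd. So $v>-d$. By (2.2) and (3.1), there is a point where $v>s$ and $w>0$. Thus $w(0)>0$, and $\{v>s\}=(-b,b)$ for some $b>0$.

*Step 1.* We show that if $0\le\xi<b$ and $v'(\xi)=0$, then $w(\xi)=\max w$.

Let $\ell=w(\xi)$ and $\Omega=\{w>\ell\}$. Since $\ell>w(b)$, this set misses a neighborhood of $\pm b$. Every component $J$ of $\Omega$ satisfies
$$\int_J\mathcal D^2w=\int_Jv''\ge0.\tag{3.3}$$
Indeed, if $J\subset(-b,b)$, then $J=(-\xi_0,\xi_0)$ with $v$ constant on $[\xi_0,\xi]$, so $v'$ vanishes at both endpoints. Otherwise $p>0$, and $J$ is a component of a sublevel set of $v$. Then $v'\le0$ at its left endpoint and $v'\ge0$ at its right endpoint.

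Summing (3.3) over all components gives $\int\mathcal D1_\Omega\cdot\mathcal Dw\le0$. The integrand is positive wherever $\mathcal D1_\Omega\ne0$. Hence $\Omega+1=\Omega$ up to a null set. Being open, $\Omega$ then misses all the points $b+j$, $j\in\mathbb Z$. Since $w\to0$ at infinity, this implies $\ell\ge0$.

Let $m_j$ be the integral of $w$ over $\Omega\cap(b+j,b+j+1)$. By (3.3), $m_{j+1}-2m_j+m_{j-1}\ge0$. A convex sequence that tends to zero in both directions vanishes. As $w>0$ on $\Omega$, the set $\Omega$ is empty.

*Step 2.* By Step 1 we have $w\le w(0)$. Suppose that $v''(0)=2w(1)-2w(0)$ vanishes. Then the largest point $x$ with $w(x)=w(0)$ satisfies $x\ge1$, and $v''(x)=\mathcal D^2w(x)<0$. If $x<b$, then $v$ is constant on $[0,x]$, a contradiction. If $x\ge b$, then $p>0$ and $x$ is a local minimum of $v$, again a contradiction.

So $v''(0)<0$. Hence $w<w(0)$ on $(0,b)$, and Step 1 shows that $v'<0$ there.

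*Step 3.* It remains to exclude points $x\ge b$ with $v(x)=s$ and $v'(x)=0$.

If $p=0$, then for $x\ge b$ we have $v'(x)=-\int_0^1w(x-t)\,dt\le0$, with strict inequality at $b$. So there is no such point.

If $p>0$, let $x$ be the largest such point. Then $v(x+1)<s$, so $w(x+1)>w(x)=\min w$ and $v''(x)>0$. This contradicts the fact that $v\le s$ on $[b,\infty)$. ∎

**Proposition 3.2.** *(a) The set of pairs $(p,v)\in[0,1]\times\mathcal U$ with $G_p(v)=v$ is compact.*

*(b) The set of pairs $(r,v)\in[0,\infty)\times\mathcal C$ with $v=G_0(v)+r\Lambda*\Lambda$ is bounded.*

**Proof.** Put $w=f_p(v)+r\Lambda$, with $r=0$ in case (a) and $p=0$ in case (b). Then $v=A^2w$ and $-d\le w\le w(0)$.

Let $M=v(0)$ and $n=\deg f$. In case (b) we have $M\ge\frac23r$. If $M$ is large, then $|v''|\le CM^n$ in both cases. So $v\ge M/2$ and $w\ge cM^n$ for $|x|\le cM^{(1-n)/2}$. Therefore $M=\int\Lambda w\ge cM^{(n+1)/2}-d$. This bounds $M$ and $r$.

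Write $\{v>s\}=(-b,b)$, and suppose that $b\to\infty$ along a sequence of solutions. We may assume that $p$ converges. Since $v$ is bounded and monotone on $[0,b]$, we may also assume that $v(y+\cdot)$ converges uniformly on $[-1,1]$ to a constant $V\ge s$, for suitable $y\in[2,b-1]$. Then $V=f_p(V)$.

Apply (2.4) with $k=\Lambda$, $h=w$ and $P'=f_p$. It shows that $H=0$ on $[1,\infty)$. In the limit this gives
$$\int_0^Vf_p=\tfrac12f_p(V)^2=\tfrac12V^2.$$
But by convexity $f_p(t)\le t$ on $[0,V]$, with strict inequality at $t=s$. This contradiction shows that $b$ is bounded. In case (b), $w$ is now bounded and supported in a fixed interval, and the claim follows.

In case (a), (2.2) and (3.1) give $\|v\|_2^2\le\int_{-b}^bvw\le C$. We claim that $v(x)\to0$ as $x\to\infty$, uniformly over all solutions. Otherwise a sequence of translates would converge locally uniformly to a nonzero $L^2$ solution with values in $[-d,s]$. This contradicts (2.2) and (3.1).

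So for every $\epsilon>0$ we have $|g_p(v)|\le\epsilon|v|$ outside a fixed interval. By (3.2), the finite number $M'=\sup e^{\delta|x|}|v|$ satisfies $M'\le C\epsilon M'+C_\epsilon$. Hence the solutions are bounded in $\mathcal B$, and by (3.2) they form a relatively compact set. Every limit satisfies the hypotheses of Proposition 3.1, so it belongs to $\mathcal U$. ∎

From now on, $\mathcal S$ denotes the compact set of fixed points of $G_1$ in $\mathcal U$. We use the Leray–Schauder fixed point index on closed convex sets, and its standard properties [11]. One of these is that the index is unchanged if a map with values in a closed convex set is restricted to that set.

**Lemma 3.3.** *The index of $G_1$ on $\mathcal U$ is $-1$. In particular, $\mathcal S$ is nonempty.*

**Proof.** By Proposition 3.2(a), the index of $G_p$ on $\mathcal U$ does not depend on $p$. Convolution with $\Lambda$ preserves the class of even nonnegative functions that are nonincreasing on $[0,\infty)$. So $G_0$ maps both $\mathcal U$ and $\mathcal C$ into $\mathcal C$, and the index can be computed in $\mathcal C$.

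By Proposition 3.2(b), the homotopy $G_0+r\Lambda*\Lambda$ removes all fixed points from a large ball in $\mathcal C$ without crossing its boundary. So the total index in $\mathcal C$ is $0$. The fixed point $0$ has index $1$, since $G_0$ vanishes near it. By Proposition 3.1, all other fixed points in $\mathcal C$ lie in $\mathcal U$. ∎

We do not know whether the solutions in $\mathcal S$ are nondegenerate among even functions. Among odd functions the linearization can be controlled. For monotone piecewise linear $f$, a similar statement was derived in [12] by a Krein–Rutman argument.

**Lemma 3.4.** *Let $v\in\mathcal S$. Every solution $\psi\in\mathcal B^1$ of $\psi=A^2(f'(v)\psi)$ is a multiple of $v'$.*

**Proof.** Let $q=f'(v)$ and $w=f(v)$. The function $w$ maps $[0,b]$ homeomorphically onto its full range $[-d,w(0)]$. The quotient $\psi/v'$ is continuous on $[0,b]$, because $v''(0)\ne0$. So there is a continuous function $\rho$ on $[-d,w(0)]$ such that $\psi_1=\rho(w)v'$ agrees with $\psi$ on $[-b,b]$.

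Consider the quadratic form
$$Q(\varphi)=\int q\varphi^2-\|A(q\varphi)\|_2^2.$$
The function $\psi$ lies in its kernel, and $q\le0$ wherever $\psi_1\ne\psi$. Hence
$$Q(\psi_1)=Q(\psi_1-\psi)\le-\|A(q(\psi_1-\psi))\|_2^2.\tag{3.4}$$

Let $R_k(y)=\int_0^y\rho^k$. Then $A(q\psi_1)=\mathcal DR_1(w)$. Multiplying $v''=\mathcal D^2w$ by $R_2(w)$ and integrating gives $\int q\psi_1^2=\int\mathcal DR_2(w)\,\mathcal Dw$. Thus
$$Q(\psi_1)=\int\Bigl[\mathcal DR_2(w)\,\mathcal Dw-\bigl(\mathcal DR_1(w)\bigr)^2\Bigr].$$
The integrand is continuous, and it is nonnegative by the Cauchy–Schwarz inequality. By (3.4) it vanishes identically, and $A(q\psi)=A(q\psi_1)$.

So $\rho$ is constant between $w(x)$ and $w(x+1)$, for every $x$. Following the sequences $w(j)$ and $w(b+j)$, which tend to $0$, we find that $\rho$ is constant. Finally, $\psi=A^2(q\psi_1)=\rho v'$. ∎

## 4. Tails

**Proposition 4.1.** *If $v\in\mathcal S$, then $M(r)=\sup e^{r|x|}|v(x)|$ is infinite for large $r$.*

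**Proof.** Suppose that $M(r)$ is finite for all $r$, and let $h=g(v)$. Then $\hat v$ and $\hat h$ are entire, and
$$E(z)\hat v(z)=4\sinh^2(z/2)\,\hat h(z),\qquad E(z)=z^2-2\mu(\cosh z-1).$$
The functions $\xi\mapsto E(z+\xi)$ belong to the space spanned by $1,\xi,\xi^2,e^{\xi},e^{-\xi}$. In a fixed norm on this space, they have size at least $c(1+|z|^2)$. By compactness of the unit sphere, every function of norm $1$ in this space has modulus at least $c>0$ on some circle of radius at most $1$ about the origin.

The maximum principle now gives, for $\operatorname{Re}z=r\ge0$,
$$|\hat v(z)|\le\frac{Ce^r}{1+|z|^2}\int|h(x)|e^{(r+1)|x|}\,dx\le\frac{Ce^r}{1+|z|^2}\,M(r/2+1)^2.$$
By Fourier inversion and evenness, $M(r)\le Ce^rM(r/2+1)^2$. Iterating along $r=2^k+2$ yields $\log M(2^k+2)\le C(k+1)2^k$. Put $m(x)=\sup_{y\ge x}|v(y)|$. Choosing $k$ proportional to $x$, we obtain
$$-\log m(x)\ge e^{cx}\qquad\text{for large }x.\tag{4.1}$$

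On the other hand, $m(x)>0$, since $v$ is analytic. All derivatives of $v$ are bounded. So the Landau–Kolmogorov inequality on a half-line gives $\sup_{y\ge x}|v''(y)|\le C_\epsilon m(x)^{1-\epsilon}$ for every $\epsilon\in(0,1)$. The function $w=f(v)$ satisfies
$$w(y-1)=v''(y)+2w(y)-w(y+1),$$
and $|w|$ is comparable to $|v|$ near infinity. Hence $m(x-1)\le C_\epsilon m(x)^{1-\epsilon}$ for large $x$. It follows that $-\log m(x)=O((1-\epsilon)^{-x})$. For small $\epsilon$ this contradicts (4.1). ∎

For $v\in\mathcal S$ define $a(v)=\int e^{\lambda x}g(v(x))\,dx$. By (2.6), this number determines the slowest mode in the tail of $v$. The proof of the next lemma adapts the nodal domain argument that Cheng [13] used for eigenfunctions on surfaces.

**Lemma 4.2.** *The function $a$ has no zeros on $\mathcal S$, and it has a continuous argument $\vartheta:\mathcal S\to\mathbb R$.*

**Proof.** Let $v\in\mathcal S$ and $w=f(v)$. Let $r_0$ be the supremum of all $r$ with $M(r)<\infty$. By Proposition 4.1, $\delta\le r_0<\infty$. Apply (2.6) to $v=K*g(v)$, with an exponent between $r_0$ and $2r_0$. Not all terms in the sum can vanish. If $n$ labels the first nonzero term, then for some $r>\gamma_n$,
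$$w(x)=\operatorname{Re}\bigl(Be^{-\lambda_nx}\bigr)+O(e^{-rx})\quad(x\to\infty),\qquad B\ne0.\tag{4.2}$$
We have to show that $n=1$, in which case $B=\mu\kappa_1a(v)$.

*Step 1: passing to the plane.* Define $W(y,t)=w(y+t)$ for $y\in\mathbb Z$ and $t\in\mathbb R$, and interpolate linearly in $y$. Then
$$W(y-1,t+1)=W(y,t)=W(-y,-t).$$
The map $\zeta=\cosh(y+t+2\pi it)$ identifies exactly the points that are related by these symmetries. So $W$ is a continuous function of $\zeta\in\mathbb C$. Let $\zeta_x$ be the image of $(0,x)$, and put $\Omega_\pm=\{\zeta:\pm W>0\}$.

We claim that $\Omega_+$ and $\Omega_-$ are connected. Let $U$ be a component of one of them, and let $J=\{x:\zeta_x\in U\}$. Since $W$ is piecewise affine in $y$, the set $J$ is nonempty. It is a union of nodal intervals of $w$. If $x\in J$ and $w(x\pm1)$ has the same sign as $w(x)$, then $x\pm1\in J$.

Therefore $\psi=w1_J$ satisfies $\mathcal D\psi\,\mathcal Dw\ge(\mathcal D\psi)^2$. Multiplying $v''=\mathcal D^2w$ by $\psi$ and integrating, we get
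$$\int_Jf'(v)(v')^2=\int\mathcal D\psi\,\mathcal Dw>0.$$
So $J$ meets $(-b,b)$, and by symmetry it meets $[0,b)$. On $[0,b]$ the function $w$ decreases from a positive to a negative value. Thus $U$ contains $\zeta_0=1$ if $U\subset\Omega_+$, and it contains $\zeta_b$ if $U\subset\Omega_-$. This proves the claim.

*Step 2: counting sectors.* Let $q(y)$ be the piecewise affine function with $q(j)=e^{-\lambda_nj}$ for $j\in\mathbb Z$. By (4.2),
$$W(y,t)=\operatorname{Re}\bigl(Bq(y)e^{-\lambda_nt}\bigr)+O\bigl(e^{-r(y+t)}\bigr)\qquad(y+t\to\infty).\tag{4.3}$$
The number $e^{-\lambda_n}$ has argument $2\pi n-\omega_n\in(0,\pi)$. Hence $|q(y)|$ is comparable to $e^{-\gamma_ny}$. Moreover, $q$ has an increasing continuous argument $\varphi$ with $\varphi(0)=0$ and $\varphi(y+1)=\varphi(y)+2\pi n-\omega_n$.

Choose a value $\theta$ of $\arg B$, and consider the curves
$$\Gamma_k:\quad\omega_nt=\theta+\varphi(y)+k\pi,\qquad k\in\mathbb Z.$$
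By (4.3), $W$ has the sign $(-1)^k$ on $\Gamma_k$ when $y+t$ is large. The shift $(y,t)\mapsto(y-1,t+1)$ maps $\Gamma_k$ onto $\Gamma_{k+2n}$, and each curve meets each line $y+t=\text{const}$ exactly once. So the ends of $\Gamma_0,\dots,\Gamma_{2n-1}$ become $2n$ disjoint arcs in $\mathbb C$ that tend to infinity in this cyclic order.

Suppose that $n\ge2$. By Step 1, $\Omega_+$ contains a simple curve whose two ends run to infinity along $\Gamma_0$ and $\Gamma_2$. By the Jordan curve theorem, it separates the ends of $\Gamma_1$ and $\Gamma_3$. This is impossible, since $\Omega_-$ is connected. Hence $n=1$ and $a(v)\ne0$.

*Step 3: choosing the argument.* The set $\Omega_+$ is connected and unbounded, and it contains $1$. So closed curves in $\Omega_-$ have winding number zero about $1$, and $\arg(\zeta-1)$ has a continuous branch on $\Omega_-$. We normalize this branch at $\zeta_b$, using a continuous branch of $x\mapsto\arg(\zeta_x-1)$ on $(0,\infty)$ that is fixed once and for all.

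Along the end of $\Gamma_1$, the difference $\arg(\zeta-1)-2\pi t$ converges to a multiple of $2\pi$. Replacing $\theta$ by $\theta+2\pi$ leaves the image of $\Gamma_1$ unchanged and increases $t$ by $1$. So there is exactly one choice $\theta=\theta(v)$ for which the limit is zero.

It remains to check continuity. The error in (4.3) is uniform on $\mathcal S$, and $|a|$ is bounded away from zero. So there is a large $X$, independent of $v$, such that $W<0$ on the part of $\Gamma_1$ where $y+t\ge X$. Join $\zeta_b$ by a path in $\Omega_-$ to the point of $\Gamma_1$ with $y+t=X$.

Let $\tilde v\in\mathcal S$ be close to $v$, and let $\tilde\theta$ be the argument of $\mu\kappa_1a(\tilde v)$ that is close to $\theta(v)$. A small perturbation of our path joins the corresponding two points for $(\tilde v,\tilde\theta)$ inside the negative set of $\tilde v$. The increment of $\arg(\zeta-1)$ along the path changes only slightly. Hence $\theta(\tilde v)=\tilde\theta$. We set $\vartheta=\theta-\arg(\mu\kappa_1)$. ∎

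## 5. The equations for several bumps

Choose a smooth odd function $e\ne0$ with $xe(x)\ge0$, supported so close to the origin that
$$\langle e,v'\rangle:=\int ev'<0\qquad\text{for all }v\in\mathcal S.\tag{5.1}$$
Each bump will be described by a pair $z=(v,\rho)$ in $\mathcal Z=\mathcal B\times\mathbb R$, where $\rho$ is a Lagrange multiplier for translations. We identify $\mathcal S$ with $\mathcal S\times\{0\}$, and denote its open $\eta$-neighborhood in $\mathcal Z$ by $\mathcal O$. Put
$$a_\pm(z)=\int e^{\pm\lambda x}\bigl[g(v(x))+\rho\,e(x)\bigr]dx.$$
On $\mathcal S$ we have $a_\pm=a$. By Tietze's theorem, $\vartheta$ extends to a bounded continuous function on $\mathcal Z$ that depends only on the even part of $v$. If $\eta$ is small, then
$$|a_\pm|\ge c>0,\qquad\bigl|\arg\bigl(a_\pm e^{-i\vartheta}\bigr)\bigr|\le\pi/8\qquad\text{on }\overline{\mathcal O}.\tag{5.2}$$

Let $N$, $n_j$ and $\sigma_j$ be as in Theorem 1.1. Our unknowns are $z_j=(v_j,\rho_j)\in\overline{\mathcal O}$ for $1\le j\le N$, and $t_j\in[0,\pi]$ for $1\le j<N$. They determine the gaps $L_j=x_{j+1}-x_j$ via
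$$\omega L_j=\arg\kappa+\vartheta(z_j)+\vartheta(z_{j+1})+\pi n_j+t_j.\tag{5.3}$$
We normalize $x_1+x_N=0$. All gaps are at least $L=\pi n_0/\omega-C$. In what follows, the constants, and the terms $o(1)$ as $n_0\to\infty$, are uniform in $N$, the data, and the unknowns.

Let $y_j=\frac12(x_j+x_{j+1})$, with $y_0=-\infty$ and $y_N=\infty$. Choose a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi(x)+\chi(-x)=1$. The functions $\chi_j=\chi(\cdot-y_{j-1})-\chi(\cdot-y_j)$ form a partition of unity. Define
$$v=\sum_j\sigma_jv_j(\cdot-x_j),\qquad h_j=\sigma_j\bigl(\chi_jg(v)\bigr)(\cdot+x_j)+\rho_je,$$
$$h=\sum_j\sigma_jh_j(\cdot-x_j)=g(v)+\sum_j\sigma_j\rho_j\,e(\cdot-x_j).$$
Let $H$ be given by the formula (2.3), with these $v$ and $h$, and with $k=K$ and $P'=g$. We consider the system
$$v_j=K*h_j,\quad\langle e,v_j\rangle=0\quad(1\le j\le N),\qquad H(y_j)=0\quad(1\le j<N).\tag{5.4}$$

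On the support of $\chi_j$, the terms of $v$ other than the $j$-th add up to at most $Ce^{-\delta L/2}$, and also to at most $Ce^{-\delta|x-x_j|}$. The same holds for their derivatives. Therefore
$$|h_j(x)|+|h_j'(x)|\le Ce^{-2\delta|x|}.\tag{5.5}$$
Since $\sigma_jg(\sigma_jv_j)=g(v_j)$, the difference $h_j-g(v_j)-\rho_je$ is bounded both by $Ce^{-2\delta|x|}$ and by $Ce^{-\delta L/2}$. Interpolating between these bounds gives
$$\|h_j-g(v_j)-\rho_je\|_*\le Ce^{-\delta L/8}.\tag{5.6}$$
As $3\delta/2>\gamma$, it follows that
$$\begin{aligned}\int_{-\infty}^{y_j}e^{\lambda(x-x_j)}h(x)\,dx&=\sigma_ja_+(z_j)+o(1),\\ \int_{y_{j-1}}^\infty e^{-\lambda(x-x_j)}h(x)\,dx&=\sigma_ja_-(z_j)+o(1).\end{aligned}\tag{5.7}$$
Indeed, in the first integral, the terms $h_k$ with $k<j$ contribute $O(e^{-\gamma(j-k)L})$. The term $h_{j+1}$ enters only on $[y_j-1,y_j]$ and contributes $O(e^{(\gamma/2-\delta)L})$. The second integral is treated in the same way.

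**Lemma 5.1.** *For every sufficiently small $\eta>0$ there exists $n_0$, independent of $N$, such that the system (5.4) has a solution whenever all $n_j\ge n_0$. If the data have the symmetry described in Theorem 1.1, then there is a solution with $v(-x)=\sigma v(x)$.*

This lemma is proved in the next section. We first deduce the main results from it.

**Proof of Theorems 1.1 and 1.2.** Consider a solution of (5.4). Summing the equations $v_j=K*h_j$ gives $v=K*h$. So (2.4) applies, and
$$H'=-\sum_j\sigma_j\rho_j\,e(\cdot-x_j)\,v'.$$
The function $H$ vanishes at $y_0,\dots,y_N$. Integrating from $y_{j-1}$ to $y_j$, we get $\rho_j\langle e,v'(\cdot+x_j)\rangle=0$.

Choose $\bar v_j\in\mathcal S$ within distance $\eta$ of $v_j$. On $[y_{j-1}-x_j,\,y_j-x_j]$, the function $\sigma_jv(\cdot+x_j)$ differs from $\bar v_j$ by $O(\eta)+o(1)$ in the $C^2$ norm. If $\eta$ is small and $n_0$ is large, then (5.1) implies $\rho_j=0$. Thus $v=K*g(v)$, which is (2.1). As explained in Section 2, this yields a real analytic solitary wave $u$ with $\mathcal Du=v$. If $v(-x)=\sigma v(x)$, then $u(-x)=-\sigma u(x)$.

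The first bound in (1.4) holds with $C\eta$ in place of $\varepsilon$, because of the exponential weight in $\mathcal B$. The second follows from (5.3).

The inequalities that define one-bump functions are strict, and $\mathcal S$ is compact. For odd $f$ we also have $\bar v_j>-d\ge-s$. So the $C^2$ approximation shows that $v$ has exactly one bump near each $x_j$ and no others. This bump has sign $\sigma_j$ and contains a single critical point.

Finally, (5.2) and (5.7), with $j=N$ and $j=1$, show that $\hat h(\pm\lambda)\ne0$. Now (1.5) follows from (2.6), applied to $h$ and to its reflection. ∎

**Remark.** Since $n_0$ does not depend on $N$, we can pass to locally uniform limits of translates. This gives traveling waves with bounded $v$ and infinitely many bumps, for arbitrary bi-infinite sequences $(n_j,\sigma_j)$ of the same kind.

## 6. Degree computations

### 6.1. A single bump

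Define
$$\mathcal F(v,\rho)=\bigl(v-K*(g(v)+\rho e),\ \langle e,v\rangle\bigr).$$
This is a smooth map on $\mathcal Z$, of the form identity minus compact.

**Proposition 6.1.** *If $\eta$ is small, then $\mathcal F$ has no zeros on $\partial\mathcal O$, and $D=\deg(\mathcal F,\mathcal O,0)$ is odd.*

**Proof.** The map $\mathcal F$ commutes with the reflection $R(v,\rho)=(v(-\,\cdot),-\rho)$. The eigenspaces of $R$ are $\mathcal Z^0=\mathcal B^0\times\{0\}$ and $\mathcal Z^1=\mathcal B^1\times\mathbb R$. At points of $\mathcal Z^0$, the derivative of $\mathcal F$ preserves both.

Let $v\in\mathcal S$, and let $(\psi,\rho)\in\mathcal Z^1$ belong to the kernel of this derivative:
$$\psi=K*(g'(v)\psi+\rho e),\qquad\langle e,\psi\rangle=0.$$
Pair the first equation with $g'(v)v'$ and use $K*(g'(v)v')=v'$. This gives $\rho\langle e,v'\rangle=0$, so $\rho=0$. By Lemma 3.4, $\psi$ is a multiple of $v'$, and then $\psi=0$ by (5.1). So the derivative is invertible on $\mathcal Z^1$.

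Since $\mathcal S$ is compact, the following holds for small $\eta$. If $z\in\overline{\mathcal O}$ and $\mathcal F(z)\in\mathcal Z^0$, then $z\in\mathcal Z^0$, and the derivative at $z$ is invertible on $\mathcal Z^1$. Also, $\overline{\mathcal O}\cap\mathcal Z^0\subset\mathcal U$. Hence the zero set of $\mathcal F$ in $\overline{\mathcal O}$ is $\mathcal S$.

On $\mathcal Z^0$ we have $\mathcal F=I-G_1$, and this restriction has degree $-1$ by Lemma 3.3. By the Sard–Smale theorem [14], it has regular values arbitrarily close to $0$. Such a value has an odd number of preimages in $\mathcal O\cap\mathcal Z^0$. These are all of its preimages in $\mathcal O$, and they are regular points of $\mathcal F$. So $D$ is odd. ∎

### 6.2. The force between neighbors

Choose $r$ with $\gamma<r<\min(\gamma_2,3\delta/2)$, and insert (2.7) into the double integral in $H(y_j)$. By (5.5), the integrals of $e^{r(x-x_j)}|h|$ over $x<y_j$ and of $e^{-r(x-x_{j+1})}|h|$ over $x>y_j$ are bounded. So the remainder in (2.7) contributes $O(e^{-rL_j})$. Also, $P(v(y_j))=O(e^{-3\delta L_j/2})$.

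The main term is a product of two of the integrals (5.7). Thus
$$e^{\gamma L_j}H(y_j)=\sigma_j\sigma_{j+1}\operatorname{Re}\bigl[\kappa e^{-i\omega L_j}a_+(z_j)a_-(z_{j+1})\bigr]+o(1).$$
Put $H_j=(-1)^{n_j+1}\sigma_j\sigma_{j+1}e^{\gamma L_j}H(y_j)$. By (5.2) and (5.3),
$$H_j=-|\kappa\,a_+(z_j)a_-(z_{j+1})|\cos(t_j-\varphi_j)+o(1),\qquad|\varphi_j|\le\pi/4.$$
Hence, for large $n_0$,
$$H_j<0\ \text{ if }t_j=0,\qquad H_j>0\ \text{ if }t_j=\pi.\tag{6.1}$$

### 6.3. Proof of Lemma 5.1

Fix $\eta$ so small that (5.2) and Proposition 6.1 apply. Since $\mathcal F$ is proper on closed bounded sets, $\|\mathcal F\|\ge c_\eta>0$ on $\partial\mathcal O$.

The system (5.4) asks for a zero of the map with components
$$\mathcal F_j=\bigl(v_j-K*h_j,\ \langle e,v_j\rangle\bigr)\quad(1\le j\le N),\qquad H_j\quad(1\le j<N),$$
on $\mathcal O^N\times(0,\pi)^{N-1}$. The functions $h_j$ depend continuously on the unknowns, locally uniformly in $x$. By (5.5) and Proposition 2.2, this map is therefore continuous and of the form identity minus compact. By (5.6), we have $\|\mathcal F_j-\mathcal F(z_j)\|<c_\eta$ if $n_0$ is large.

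Deform the components $\mathcal F_j$ linearly to $\mathcal F(z_j)$, and the components $H_j$ linearly to $t_j-\pi/2$. If $z_j\in\partial\mathcal O$, then the $j$-th component of the first kind stays nonzero. If $t_j\in\{0,\pi\}$, then the $j$-th component of the second kind stays nonzero, by (6.1). So no zero occurs on the boundary. The final map is a product map of degree $D^N\ne0$. Hence (5.4) has a solution. None of the conditions imposed on $n_0$ depends on $N$.

If the data are symmetric, we restrict to the subspace defined by $z_{N+1-j}=Rz_j$ and $t_{N-j}=t_j$. There we have $v(-x)=\sigma v(x)$, $h_{N+1-j}(x)=h_j(-x)$, and $H(-y)=H(y)$. So both the map and the homotopy preserve this subspace. The degree of the restriction is $D^{N/2}$ if $N$ is even. If $N$ is odd, the middle unknown ranges over $\mathcal Z^0$, and by Lemma 3.3 the degree is $-D^{(N-1)/2}$. In both cases it is nonzero. ∎
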